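# Discrete Load Balancing in the Time of Continuous Averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider load balancing via matchings on an arbitrary connected graph with $n$ nodes. In the continuous process, two matched nodes average their loads. In the discrete process, the load consists of tokens, and an odd token goes to a random one of the two nodes. Let $\tau_{\rm cont}(K)$ be the time the continuous process needs to reduce the discrepancy from $K$ to $1$. Berenbrink et al. (2025) ask for a tight bound on the discrepancy of the discrete process after $O(\tau_{\rm cont}(K))$ rounds. The known constant bounds use a spectral estimate in place of $\tau_{\rm cont}(K)$, and this estimate can be much larger.

We answer the question for the random matching model, the asynchronous model and balancing circuits of constant period. In the worst case over all graphs, the discrepancy is
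$$\Theta\Big(\min\Big\{K,\ 1+\Big(\frac{\log n}{\log K}\Big)^{1/4}\Big\}\Big).$$
The lower bound holds on graphs of maximum degree $4$. Hence the discrete process can be slower than the continuous one by an unbounded factor, even if any constant discrepancy is acceptable. The upper bound rests on a time-reversal duality between the discrete process and two correlated random walks.

## 1 Introduction

We are given a connected graph $G=(V,E)$ whose nodes hold tokens. In each round a matching is selected, and any two matched nodes split their tokens as evenly as possible. If their total is odd, a fair coin decides which of them receives the extra token. The aim is a small *discrepancy*, the difference between the largest and the smallest load.

If the load is divisible, the process is linear and can be analysed as a Markov chain. How well this continuous process predicts the discrete one has been studied at least since Rabani, Sinclair and Wanka [14]. Berenbrink, Elsässer, Friedetzky, Hosseinpour, Kaaser, Kling and Sauerwald [2, Section 1] state the following open question.

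> Let $\tau_{\rm cont}(K)$ be the number of rounds in which the continuous process reduces discrepancy $K$ to at most $1$. What is the tight bound on the discrepancy of the discrete process after $O(\tau_{\rm cont}(K))$ rounds?

They prove discrepancy $3$ after a number of rounds proportional to the *spectral upper bound* on $\tau_{\rm cont}(K)$. For random matchings this bound is $O(\log(Kn)/(1-\lambda))$, where $1-\lambda$ is the spectral gap. It is tight for $K\ge n^{1+\Omega(1)}$ [15], but for small $K$ it can exceed $\tau_{\rm cont}(K)$ by a factor of order $\log n/\log K$. At time $O(\tau_{\rm cont}(K))$ itself, the best general bound we know of is $O(\sqrt{\log n})$ [15].

**Our Results.** We show that the answer is not a constant. After $A\cdot\tau_{\rm cont}(K)$ rounds, with $A$ at least a suitable constant, the discrepancy on every graph is at most
$$2+O\big(A^{-1/2}(\log n/\log K)^{1/4}\big)$$
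with high probability (Theorem 2.4). We give graphs of maximum degree $4$ with a matching lower bound (Theorem 2.5).

The main tool resembles an idea of Berenbrink, Cooper, Gava, Kohan Marzagão, Mallmann-Trenn, Radzik and Rivera [1]. They reverse time to turn an averaging process into a diffusion. They then compute second moments from two random walks which share the selection sequence and are independent once that sequence is fixed.

Rounding makes our process nonlinear, so their identity is not available, but we prove a one-sided duality. The first walk traces an excess token backwards in time. The probability that a second walk meets it evolves by the dual diffusion, and we use this probability as the test vector in an exponential moment. The chance that the token is still in excess is then exponentially small in the *capacity* of its trajectory, the expected number of walks that meet it. We bound the capacity from below using only the definition of $\tau_{\rm cont}(K)$.

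For the lower bound we attach many short paths to an expander. The continuous process drains all of them quickly. On at least one of them, the rounding decisions keep a staircase of tokens in place.

Some auxiliary proofs are given in the Appendix.

## 2 The Model and Detailed Contribution

For $x\in\mathbb R^V$ let $\operatorname{disc}(x)=\max_u x_u-\min_u x_u$. Round $t\ge1$ uses a matching $M_t$ of $G$. The matrix $B(t)$ replaces the values at both ends of each edge of $M_t$ by their average and leaves all other values unchanged.

**Definition 2.1 (Processes).** Let $X(0)=\xi(0)\in\mathbb Z^V$. The *continuous process* is $\xi(t)=B(t)\xi(t-1)$. In the *discrete process*, each edge $\{u,v\}\in M_t$ tosses a fair coin which names one endpoint. That endpoint gets load $\lceil (X_u(t-1)+X_v(t-1))/2\rceil$, and the other gets the corresponding floor. The coins are independent of each other and of the matchings.

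In both processes the maximum never increases and the minimum never decreases.

**Definition 2.2 (Schedules).** Divide the rounds into consecutive *phases* of $m$ rounds. A *schedule of period $m$* is a random sequence of matchings whose phases are independent and identically distributed. It is *$\beta$-balanced* if, for some $p>0$, every edge of $G$ is used in a given phase with probability between $p$ and $\beta p$.

This covers the three standard models.

- In the *random matching model*, $m=1$ and every edge is used with probability $\Omega(1/\Delta)$, where $\Delta$ is the maximum degree.
- In the *asynchronous model*, $m=1$ and the matching is one uniformly random edge.
- A *balancing circuit* repeats $m$ fixed matchings which cover $E$.

On graphs of bounded degree, all three are $O(1)$-balanced.

**Definition 2.3 (Continuous time [15]).** A finite sequence of rounds is *$K$-smoothing* if the product $R$ of its matrices satisfies $\operatorname{disc}(Rx)\le \operatorname{disc}(x)/K$ for all $x\in\mathbb R^V$. We let $\tau_{\rm cont}(K)$ be the least $t$ such that the first $t$ rounds are $K$-smoothing with probability at least $1-1/n$.

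We assume throughout that $\tau_{\rm cont}(K)$ is finite and that $K\ge2$ and $A\ge1$ are integers.

**Theorem 2.4 (Upper bound).** *For every $m$ there is a constant $C$ such that the following holds for all sufficiently large $n$. Take any connected graph on $n$ nodes, any schedule of period $m$, any $X(0)$ with discrepancy at most $K$, and any $A\ge C$. Then, with probability at least $1-1/n$,*
$$\operatorname{disc}\big(X(A\,\tau_{\rm cont}(K))\big)\le\min\Big\{K,\ 2+\frac{C}{\sqrt A}\Big(\frac{\ln n}{\ln K}\Big)^{1/4}\Big\}.$$

**Theorem 2.5 (Lower bound).** *For every $m$ and $\beta$ there is a constant $c>0$ such that the following holds for all sufficiently large even $n$ and all $K$ and $A$. There is a connected graph on $n$ nodes, of maximum degree at most $4$, on which every $\beta$-balanced schedule of period $m$ admits a non-negative $X(0)$ of discrepancy at most $K$ such that, with probability at least $1-1/n$,*
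$$\operatorname{disc}\big(X(A\,\tau_{\rm cont}(K))\big)\ge\min\Big\{K,\ \frac{c}{\sqrt A}\Big(\frac{\ln n}{\ln (K\ln n)}\Big)^{1/4}\Big\}.$$

For constant $A\ge C$ the two bounds match for every $K$. If $K\ge(\ln n)^{1/5}$, then $\ln(K\ln n)\le6\ln K$. If $K$ is smaller, both bounds equal $K$ for large $n$. Moreover, a single token always leaves discrepancy $1$. This gives the following answer to the question in [2].

**Corollary 2.6.** *Consider the random matching model, the asynchronous model, or balancing circuits of a fixed period $m\ge5$. For every sufficiently large constant $A$, the worst-case discrepancy after $A\,\tau_{\rm cont}(K)$ rounds is*
$$\Theta\big(\min\{K,\ 1+(\ln n/\ln K)^{1/4}\}\big).$$

The condition $m\ge5$ ensures, by Vizing's theorem, that a circuit exists on the graph of Theorem 2.5.

The worst-case discrepancy is therefore bounded exactly when $K=O(1)$ or $K=n^{\Omega(1)}$. Its maximum over $K$ is $\Theta((\ln n/\ln\ln n)^{1/4})$.

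The theorems also determine the time needed for constant discrepancy. For $\ln n\le K\le n$, a factor $A=O(\sqrt{\ln n/\ln K})$ always suffices. In the worst case, a factor of this order is necessary for any fixed target discrepancy.

## 3 Previous Related Results

**Discrete Load Balancing.** Rabani, Sinclair and Wanka [14] bound the effect of deterministic rounding, and Friedrich and Sauerwald [8] analyse randomised rounding. Sauerwald and Sun [15] show that the two processes differ by $O(\sqrt{\log n})$ at any given time, with high probability. They also obtain constant discrepancy within the spectral time bound for random matchings on regular graphs and for circuits of constant period.

The closest work is [2], which obtains discrepancy $3$ within the spectral bound on all graphs and in all three models. Its general theorem waits until the continuous process has mixed to inverse polynomial accuracy. Theorem 2.5 shows that constant discrepancy is impossible in general if one waits only $O(\tau_{\rm cont}(K))$ rounds.

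Discrepancy $2$ is known for the complete graph [3] and for cascades of block networks [10]. One block network leaves discrepancy $\log_2\log_2 n+\Theta(1)$, but two already give a constant [11]. We know of no earlier example in which the discrepancy stays unbounded after every constant multiple of $\tau_{\rm cont}(K)$.

**Duality and Random Walks.** Our duality resembles that of [1], and we use several known ideas.

- Lemma 4.2 is the exponential form of the local 2-divergence bound of [15].
- Survival probabilities governed by the range of a walk appear in the work of Bramson and Lebowitz on annihilating particles [5].
- The sorted-gap estimate in Lemma 5.4 follows Nedić, Olshevsky, Ozdaglar and Tsitsiklis [12]. Its combination with a mixing estimate resembles the hitting time bounds of Oliveira and Peres [13].
- The logarithmic estimate in Lemma 5.4 and the change of measure in Lemma 6.2 are in the style of Donsker and Varadhan [7] and, for exclusion processes, Kipnis, Olla and Varadhan [9].
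- Appendix B uses the exponential weights of Davies [6].

All of these steps are proved below.

## 4 Notation and Preliminaries

We write $\|\cdot\|$ for the Euclidean norm, $e_u$ for the unit vector at $u$, and $z^+=\max\{z,0\}$. Each $B(t)$ is a doubly stochastic orthogonal projection. The *energy lost* by a vector $h$ in round $t$ is
$$D_t(h)=\|h\|^2-\|B(t)h\|^2=\|h-B(t)h\|^2=\frac12\sum_{\{x,y\}\in M_t}(h_x-h_y)^2 .$$
For a phase, $\mathcal E(h)$ is the sum of $D_t(h)$ over its $m$ rounds, with the same vector $h$ in every term.

A *walk* at a matched node moves to the partner with probability $1/2$, and otherwise stays. Its transition matrix in round $t$ is thus $B(t)$.

The following four lemmas are proved in Appendix A.

**Lemma 4.1.** $\tau_{\rm cont}(K)\ge\log_4 n$.

**Lemma 4.2.** *Fix the matchings. For every $a\in\mathbb R^V$,*
$$\mathbb E\big[e^{\langle a,X(t)\rangle}\mid X(t-1)\big]\le \exp\big(\langle B(t)a,X(t-1)\rangle+D_t(a)/4\big),\tag{1}$$
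$$\mathbb E\big[e^{\langle a,X(t)\rangle}\big]\le\exp\big(\langle a,\xi(t)\rangle+\|a\|^2/4\big).\tag{2}$$

**Lemma 4.3.** *List the rounds of a phase in any order $t_1,\dots,t_m$. Suppose the vectors $v^0,\dots,v^m$ satisfy $\|v^i-v^{i-1}\|^2\le2D_{t_i}(v^{i-1})$ for all $i$. Then $\mathcal E(v^0)\le2m^2\sum_i D_{t_i}(v^{i-1})$.*

**Lemma 4.4.** *For $x,y\ge0$ with $x+y>0$, and with $0\ln0=0$,*
$$H(x,y):=x\ln\frac{2x}{x+y}+y\ln\frac{2y}{x+y}\le2(\sqrt x-\sqrt y)^2 .$$

## 5 Proof of the Upper Bound

The proof has three parts. Proposition 5.2 bounds the probability that a node is overloaded in terms of the capacity of a dual process. Lemma 5.1 bounds the capacity from below by the energy which the dual process loses. Lemmas 5.4 and 5.5 show that this loss is of order at least $\sqrt{\ln n\,\ln K}$ in every $\tau_{\rm cont}(K)$ rounds.

### 5.1 The Dual Process

Fix the matchings, two times $t_0\le t_1$ and a node $z$. The *dual process* $(\gamma(t),h(t))$ runs backwards from $\gamma(t_1)=z$ and $h(t_1)=e_z$.

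Let $N(t)$ consist of $\gamma(t)$ and its partner in $M_t$, if it has one. We choose $\gamma(t-1)$ uniformly from $N(t)$, using fresh randomness, and set
$$h_x(t-1)=\begin{cases}1&\text{if }x\in N(t),\\ (B(t)h(t))_x&\text{otherwise.}\end{cases}$$
At all times $h(t)\in[0,1]^V$ and $h_{\gamma(t)}(t)=1$. The *capacity* is
$$\operatorname{Cap}=\|h(t_0)\|_1 .$$

To interpret this, fix $\gamma$ and start a second walk at $x$ at time $t$, running forwards through the same matchings. Then $h_x(t)$ is the probability that by time $t_1$ it has shared a node or a matching edge with $\gamma$. So $\operatorname{Cap}$ is the expected number of walks, one started at each node, which meet $\gamma$.

**Lemma 5.1.** *For $t_0<t\le t_1$ we have $\|h(t)\|_1\le\operatorname{Cap}$ and $\|h(t-1)-h(t)\|^2\le2D_t(h(t))$. Moreover,*
$$\|h(t_0)\|^2+\sum_{t=t_0+1}^{t_1}D_t(h(t))\le2\operatorname{Cap}-1.\tag{3}$$

*Proof.* A dual step first applies $B(t)$. This preserves the sum of the entries and lowers the squared norm by $D_t(h(t))$. The step then raises some entries within $[0,1]$, by a total of $I_t\ge0$, which increases the squared norm by at most $2I_t$. Since $\operatorname{Cap}=1+\sum_t I_t$ and $\|h(t_1)\|=1$, the first claim and (3) follow.

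For the second claim, let $\delta$ be the difference of $h(t)$ across an edge of $M_t$. The edge contributes $\delta^2/2$ to $D_t(h(t))$. It contributes $\delta^2$ to $\|h(t-1)-h(t)\|^2$ if it contains $\gamma(t)$, and $\delta^2/2$ otherwise. ∎

**Proposition 5.2 (Duality).** *Fix the matchings. Let $\varepsilon>0$, and let $L$ be an integer with $\max_u\xi_u(t_0)\le L-\varepsilon$. Then*
$$\mathbb P\big(X_z(t_1)>L\big)\le\frac1{e\varepsilon}\,\mathbb E\big[e^{-\varepsilon^2\operatorname{Cap}/2}\big],$$
*where the expectation is over the walk $\gamma$.*

*Proof.* Let $Z_u(t)=X_u(t)-L$, and define
$$\Psi_t(u,h)=\mathbb E\big[Z_u(t)^+\,e^{\varepsilon\langle h,Z(t)\rangle}\big].$$
Loads are integers, so $\mathbb P(X_z(t_1)>L)\le\Psi_{t_1}(z,e_z)$. Applying Lemma 5.3 below to the rounds $t_1,t_1-1,\dots,t_0+1$ gives
$$\Psi_{t_1}(z,e_z)\le\mathbb E\Big[\exp\Big(\frac{\varepsilon^2}{4}\sum_{t=t_0+1}^{t_1} D_t(h(t))\Big)\,\Psi_{t_0}\big(\gamma(t_0),h(t_0)\big)\Big].$$

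Fix $\gamma$ and let $a=h(t_0)+e_{\gamma(t_0)}$. This vector is non-negative, with $\|a\|_1=\operatorname{Cap}+1$ and $\|a\|^2=\|h(t_0)\|^2+3$. We use $y^+\le e^{\varepsilon y}/(e\varepsilon)$, then (2) for the vector $\varepsilon a$, and then the assumption on $\xi(t_0)$:
$$\Psi_{t_0}\big(\gamma(t_0),h(t_0)\big)\le\frac{\mathbb E\,e^{\varepsilon\langle a,Z(t_0)\rangle}}{e\varepsilon}\le\frac1{e\varepsilon}\exp\Big(-\varepsilon^2(\operatorname{Cap}+1)+\frac{\varepsilon^2}{4}\big(\|h(t_0)\|^2+3\big)\Big).$$
By (3), the total exponent is at most
$$-\varepsilon^2(\operatorname{Cap}+1)+\frac{\varepsilon^2}{4}(2\operatorname{Cap}+2)\le-\frac{\varepsilon^2}{2}\operatorname{Cap}.\qquad∎$$

**Lemma 5.3.** *Let $h\in[0,1]^V$ with $h_u=1$. Let $N$ consist of $u$ and its partner in $M_t$, if it has one. Let $h'$ equal $1$ on $N$ and $B(t)h$ elsewhere. Then*
$$\Psi_t(u,h)\le e^{\varepsilon^2D_t(h)/4}\cdot\frac1{|N|}\sum_{u'\in N}\Psi_{t-1}(u',h').$$

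*Proof.* Condition on $X(t-1)$. Different edges use independent coins, so the expectation splits into a factor for $N$ and a factor for $V\setminus N$. By (1), applied to $\varepsilon h$ with its entries on $N$ set to zero, the second factor is at most
$$\exp\Big(\varepsilon\sum_{x\notin N}h'_xZ_x(t-1)+\varepsilon^2D_t(h)/4\Big).$$

If $N=\{u\}$, then $Z_u$ does not change and we are done. Otherwise let $N=\{u,v\}$ and $\sigma=Z_u(t-1)+Z_v(t-1)$. If $\sigma\le0$, then $Z_u(t)\le0$ and the first factor vanishes.

If $\sigma\ge1$, then $Z_u(t)$ and $Z_v(t)$ are both non-negative. Hence $h_uZ_u(t)+h_vZ_v(t)\le\sigma$ for either outcome of the coin. The conditional mean of $Z_u(t)$ is $\sigma/2$, so the first factor is at most
$$\frac\sigma2e^{\varepsilon\sigma}\le\frac{Z_u(t-1)^++Z_v(t-1)^+}{2}\,\exp\Big(\varepsilon\sum_{x\in N}h'_xZ_x(t-1)\Big).$$
Multiplying the two factors and taking expectations proves the lemma. ∎

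### 5.2 The Energy Lost in One Phase

From now on the matchings are random. Put
$$\tau'=\Big\lceil\frac{\tau_{\rm cont}(K)}m\Big\rceil,\qquad K_0=\min\{K,n^{1/4}\},\qquad\theta=\sqrt{\frac{\ln n}{\ln K_0}},\qquad\omega=\frac{\ln n}{m\tau'}.$$
A *window* consists of $\tau'$ consecutive phases. It is $K$-smoothing, and hence $K_0$-smoothing, with probability at least $1-1/n$. Lemma 4.1 gives $\omega\le\ln4$.

**Lemma 5.4.** *Let $n$ be sufficiently large. If $h\in[0,1]^V$ has maximum $1$ and $\|h\|_1\le\sqrt n/4$, then a random phase satisfies*
$$\mathbb E\min\{1,\theta\,\mathcal E(h)\}\ge\omega/128 .$$

*Proof.* Suppose not. Call a phase *calm* if $\theta\mathcal E(h)\le1$. A phase then fails to be calm with probability less than $\omega/128\le1/2$. So all phases of a window are calm with probability at least $e^{-\omega\tau'/64}\ge n^{-1/64}$.

Let $\mathbb P'$ and $\mathbb E'$ refer to a window conditioned on this event. Its phases are still independent and identically distributed, and
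$$\mathbb P'(\text{the window is not $K_0$-smoothing})\le n^{1/64-1}\le n^{-1/2}.\tag{4}$$
Let $s$ be the number of nodes with $h_x>1/2$, so that $1\le s<n$. We give two lower bounds on $\mathbb E'\mathcal E(h)$, one decreasing and one increasing in $s$.

*First bound.* Fix a proper non-empty set of nodes, and let $\pi$ be the $\mathbb P'$-probability that a phase uses an edge leaving it. If no such edge is used in the window, the indicator vector of the set does not change and the window is not smoothing. By (4), $(1-\pi)^{\tau'}\le n^{-1/2}$, and therefore
$$\pi\ge1-e^{-m\omega/2}\ge1-e^{-\omega/2}\ge\omega/4.$$

Sort the nodes so that $1=h_1\ge h_2\ge\cdots$, and let $g_l=h_l-h_{l+1}$. Then $g_1+\dots+g_s\ge1/2$, so $\sum_{l\le s}g_l^2\ge1/(4s)$. For $i<j$ we have $(h_i-h_j)^2\ge\sum_{i\le l<j}g_l^2$. Thus $\mathcal E(h)$ is at least half the sum of $g_l^2$ over those $l$ for which the phase uses an edge leaving $\{1,\dots,l\}$. Hence
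$$\mathbb E'\mathcal E(h)\ge\frac12\cdot\frac\omega4\cdot\frac1{4s}=\frac{\omega}{32s}.\tag{5}$$

*Second bound.* Let $\varphi_x=(h_x-1/4)^+$, and let $U$ be the support of $\varphi$. Then $|U|\le\sqrt n$, $\|\varphi\|^2\ge s/16$ and $D_t(\varphi)\le D_t(h)$.

Run the continuous process $v$ through the window, starting from the indicator vector of $U$. Its entries on $U$ remain positive. Consider
$$F(v)=\sum_{x\in U}\varphi_x^2\ln v_x,$$
which is initially $0$. For an edge $\{x,y\}$ which meets $U$, maximising the left-hand side below with $v_x+v_y$ fixed gives
$$\varphi_x^2\ln v_x+\varphi_y^2\ln v_y\le(\varphi_x^2+\varphi_y^2)\ln\frac{v_x+v_y}{2}+H(\varphi_x^2,\varphi_y^2).$$
Terms of weight zero are omitted here. By Lemma 4.4, round $t$ lowers $F$ by at most $4D_t(\varphi)$. Since $F(v)\le\|\varphi\|^2\ln\max_xv_x$, at the end of the window we have
$$\max_xv_x\ge\exp\Big(-\frac{64}{s}\sum_{t}D_t(h)\Big),$$
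where the sum is over the rounds of the window.

On the other hand, $\max_xv_x\le1$ always holds, and $\max_xv_x\le|U|/n+1/K_0$ if the window is $K_0$-smoothing. Jensen's inequality and (4) give
$$\exp\Big(-\frac{64\tau'}{s}\,\mathbb E'\mathcal E(h)\Big)\le\frac1{K_0}+\frac2{\sqrt n}\le K_0^{-1/2}.$$
The last step uses $2\le K_0\le n^{1/4}$ and that $n$ is large. Consequently
$$\mathbb E'\mathcal E(h)\ge\frac{s\ln K_0}{128\tau'}\ge\frac{s\,\omega}{128\,\theta^2}.\tag{6}$$

The geometric mean of (5) and (6) yields $\mathbb E'\mathcal E(h)\ge\omega/(64\theta)$. A phase is calm with probability at least $1/2$, so $\mathbb E\min\{1,\theta\mathcal E(h)\}\ge\omega/128$. This is a contradiction. ∎

### 5.3 The Capacity of the Dual Walk

**Lemma 5.5.** *Suppose that the rounds $t_0+1,\dots,t_1$ form $J$ windows, and let $S\le\sqrt n/4$. Over the choice of these matchings and of $\gamma$,*
$$\mathbb P(\operatorname{Cap}\le S)\le\exp\Big(4m^2\theta S-\frac{J\ln n}{256\,m}\Big).$$

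*Proof.* Reveal the $J\tau'$ phases in reverse order, together with the steps of $\gamma$. Let $h^j$ be the dual vector on entering the $j$-th of these phases, and let $\mathcal E_j$ be the energy of that phase. The matchings of the phase are independent of everything revealed before.

Set $Y_j=\min\{1,\theta\mathcal E_j(h^j)\}$ if $\|h^j\|_1\le S$, and $Y_j=1$ otherwise. By Lemma 5.4, the conditional mean of $Y_j$ is at least $\omega/128$. Since $e^{-y}\le1-y/2$ on $[0,1]$,
$$\mathbb E\,e^{-\sum_jY_j}\le e^{-J\tau'\omega/256}=e^{-J\ln n/(256m)}.$$

If $\operatorname{Cap}\le S$, then every $h^j$ satisfies $\|h^j\|_1\le S$. In that case Lemmas 4.3 and 5.1 give
$$\sum_jY_j\le2m^2\theta\sum_tD_t(h(t))\le4m^2\theta S .$$
The claim follows from Markov's inequality. ∎

### 5.4 Proof of Theorem 2.4

The bound $K$ holds because the discrepancy never increases.

For large $n$, Lemma 4.1 shows that a window has at most $2\tau_{\rm cont}(K)$ rounds. Let $J=\lfloor A/2\rfloor-4$. For large $C$ we have $J\ge A/4$ and $J\ge1536m$. Let $t_0$ be the end of the fourth window and $t_1$ the end of window $J+4$. Then $t_1\le A\,\tau_{\rm cont}(K)$, so it suffices to bound $\operatorname{disc}(X(t_1))$.

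Except with probability $4n^{-3}$, at least two of the first four windows are $K$-smoothing. In that case $\operatorname{disc}(\xi(t_0))\le1/K\le1/2$. Condition on the matchings of these four windows, and set
$$\varepsilon=\max\Big\{\frac14,\ \sqrt{\frac{12288\,m^3\theta}{J}}\Big\},\qquad S=\frac{6\ln n}{\varepsilon^2}.$$
Then $S\le96\ln n\le\sqrt n/4$ and $4m^2\theta S\le J\ln n/(512m)$. By Lemma 5.5, $\mathbb P(\operatorname{Cap}\le S)\le n^{-3}$.

Let $L^+=\lceil\max_u\xi_u(t_0)+\varepsilon\rceil$. We apply Proposition 5.2 and average over the remaining matchings. For every node $z$,
$$\mathbb P(X_z(t_1)>L^+)\le\frac4e\big(n^{-3}+e^{-\varepsilon^2S/2}\big)\le3n^{-3}.$$
The process $-X$ follows the same rule as $X$. So the same bound holds for the event $X_z(t_1)<L^-$, where $L^-=\lfloor\min_u\xi_u(t_0)-\varepsilon\rfloor$. By a union bound, with probability at least $1-1/n$,
$$\operatorname{disc}(X(t_1))\le L^+-L^-<\frac52+2\varepsilon .$$

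If $\varepsilon=1/4$, the discrepancy is an integer below $3$, hence at most $2$. For large $C$ this is always the case when $K>n^{1/4}$, because then $\theta=2$. If $\varepsilon>1/4$, then $K_0=K$, and the discrepancy is at most
$$2+4\varepsilon\le2+CA^{-1/2}(\ln n/\ln K)^{1/4}$$
for a sufficiently large $C=C(m)$. ∎

## 6 Proof of the Lower Bound

Throughout this section let $\Lambda=\ln n/\ln(K\ln n)$.

### 6.1 The Graph

A *pendant path* is a path which is joined to the rest of the graph by a single edge at one of its ends. The other end is its *tip*. The following proposition is proved in Appendix B.

**Proposition 6.1.** *For every $m$ and $\beta$ there are constants $a\in(0,1/100)$ and $C_3$ with the following property. Let $n$ be even and sufficiently large, and suppose that $\Lambda\ge1/a$. Then there is a connected graph on $n$ nodes, of maximum degree $4$, such that:*

1. *it has $q$ disjoint pendant paths, where $n^a\le q\le2n^a$, each with $\ell=\lfloor\sqrt\Lambda\rfloor$ nodes;*
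2. *for every $\beta$-balanced schedule of period $m$ and every $A$, with probability at least $1-An^{-3}$ no edge is used more than $C_3A\ln n$ times in the first $A\,\tau_{\rm cont}(K)$ rounds.*

### 6.2 Staircases

Let $k\ge1$ and $b\ge2$ be integers with $kb\le\ell$. Starting at the tip of a pendant path, mark $k$ consecutive *segments* of $b$ nodes each. Number the nodes of each segment $0,\dots,b-1$, moving away from the tip, and let
$$\phi_j=\frac{\pi j}{2(b-1)}.$$
Independently for all nodes, give node $j$ of segment $i\in\{1,\dots,k\}$ the load $k-i+1$ with probability $\cos^2\phi_j$, and the load $k-i$ otherwise. All other nodes of $G$ get load $0$. Let $\mu$ be the law of this load vector. We call the vectors in its support *staircases*.

In every staircase the tip has load $k$. Segment $i$ begins with load $k-i+1$ and ends with load $k-i$. Therefore every edge which does not lie inside a segment joins two equal loads.

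**Lemma 6.2.** *Fix $T$ matchings which use every edge at most $R$ times. Start the discrete process from $\mu$. With probability at least $\exp(-10Rk/b)$, the load vector is a staircase at all times up to $T$. This event depends only on the initial loads and on the coins of edges inside the segments.*

*Proof.* While the load vector is a staircase, it changes only on matched edges inside a segment whose two loads differ. These loads differ by one, and the coin places the higher load at a uniformly random endpoint. This proves the last statement.

Consider such an edge, between nodes $j$ and $j+1$ of a segment. Under $\mu$, the patterns (high, low) and (low, high) have probabilities
$$x=\cos^2\phi_j\sin^2\phi_{j+1}\qquad\text{and}\qquad y=\sin^2\phi_j\cos^2\phi_{j+1}.$$
Define a biased process, also started from $\mu$, which places the higher load at node $j$ with probability $x/(x+y)$. This resamples the edge from $\mu$, conditioned on its total load and on all other loads. So the biased process has law $\mu$ at all times, and it never leaves the set of staircases.

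Let $\mathbb Q$ and $\mathbb P$ be the laws of the trajectories of the biased and the true process. We compute their relative entropy by the chain rule. At each use of the edge, the two loads differ with $\mathbb Q$-probability $x+y$. That use therefore contributes exactly $H(x,y)$. By Lemma 4.4,
$$H(x,y)\le2\sin^2(\phi_{j+1}-\phi_j)\le\frac{\pi^2}{2(b-1)^2}.$$
There are $k(b-1)$ edges inside segments, so
$$\mathbb E_{\mathbb Q}\ln\frac{\mathbb Q}{\mathbb P}\le\frac{\pi^2Rk}{2(b-1)}\le\frac{10Rk}{b}.$$
Finally, the $\mathbb P$-probability of the support of $\mathbb Q$ equals $\mathbb E_{\mathbb Q}[\mathbb P/\mathbb Q]$. By Jensen's inequality this is at least $\exp(-10Rk/b)$. ∎

### 6.3 Proof of Theorem 2.5

Choose $c\in(0,1/8]$ with $c^4\le a$ and $160\,C_3c^2\le a/2$. Let $\kappa=\min\{K,\ c\Lambda^{1/4}A^{-1/2}\}$. If $\kappa\le1$, a single token on any connected graph of maximum degree at most $4$ proves the claim.

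So assume $\kappa>1$. Then $\Lambda\ge1/a$ and $A\le\ln n$. Take the graph of Proposition 6.1, and put $k=\lceil\kappa\rceil$ and $b=\lfloor\ell/k\rfloor$. We have
$$k\le K,\qquad k\le2c\Lambda^{1/4}A^{-1/2}\le\ell/2,\qquad b\ge\max\{2,\ \ell/(2k)\}.$$

Place an independent random staircase on each of the $q$ paths, and let $X(0)$ be their sum. Its discrepancy is $k$. Let $Y^j$ be the discrete process started from the $j$-th staircase alone, using the same matchings and coins as $X$. For a fixed coin, both new loads on an edge are non-decreasing functions of its total load. Hence $X(t)\ge Y^j(t)$ coordinatewise for all $t$ and $j$.

Let $T=A\,\tau_{\rm cont}(K)$ and $R=C_3A\ln n$. Condition on matchings which use every edge at most $R$ times in the first $T$ rounds. Since $\ell\ge\sqrt\Lambda/2$,
$$\frac{10Rk}{b}\le\frac{20Rk^2}{\ell}\le160\,C_3c^2\ln n\le\frac a2\ln n .$$
By Lemma 6.2, each $Y^j$ remains a staircase until time $T$ with probability at least $n^{-a/2}$, and these $q$ events are independent. The probability that none of them occurs is at most $\exp(-n^{a/2})$.

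If one of them occurs, some tip has load at least $k$ in $X(T)$. There are at most $q\ell k<n$ tokens, so some node has load $0$. Hence $\operatorname{disc}(X(T))\ge k\ge\kappa$, except with probability at most
$$An^{-3}+\exp(-n^{a/2})\le1/n.$$
This probability is an average over $X(0)$, so some deterministic choice of $X(0)$ does at least as well. ∎

## 7 Future Work

Two questions remain. First, our constants depend on the period, so we do not obtain a tight bound for balancing circuits whose period grows with $n$. Proposition 5.2 holds for every sequence of matchings and may be useful there. Second, what is the corresponding bound for diffusion protocols, in which a node exchanges tokens with all its neighbours at once?

## References

[1] P. Berenbrink, C. Cooper, C. Gava, D. Kohan Marzagão, F. Mallmann-Trenn, T. Radzik, N. Rivera. Distributed averaging in opinion dynamics. PODC 2023. arXiv:2211.17125.

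[2] P. Berenbrink, R. Elsässer, T. Friedetzky, H. Hosseinpour, D. Kaaser, P. Kling, T. Sauerwald. (Almost) perfect discrete iterative load balancing. arXiv:2510.15473, 2025.

[3] P. Berenbrink, T. Friedetzky, D. Kaaser, P. Kling. Tight & simple load balancing. IPDPS 2019.

[4] B. Bollobás. The isoperimetric number of random regular graphs. *European J. Combin.* 9, 1988.

[5] M. Bramson, J. Lebowitz. Asymptotic behavior of densities for two-particle annihilating random walks. *J. Stat. Phys.* 62, 1991.

[6] E. B. Davies. Explicit constants for Gaussian upper bounds on heat kernels. *Amer. J. Math.* 109, 1987.

[7] M. Donsker, S. R. S. Varadhan. On a variational formula for the principal eigenvalue for operators with maximum principle. *Proc. Natl. Acad. Sci. USA* 72, 1975.

[8] T. Friedrich, T. Sauerwald. Near-perfect load balancing by randomized rounding. STOC 2009.

[9] C. Kipnis, S. Olla, S. R. S. Varadhan. Hydrodynamics and large deviation for simple exclusion processes. *Comm. Pure Appl. Math.* 42, 1989.

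[10] M. Mavronicolas, T. Sauerwald. A randomized, $O(\log w)$-depth 2-smoothing network. SPAA 2009.

[11] M. Mavronicolas, T. Sauerwald. The impact of randomization in smoothing networks. *Distributed Computing* 22, 2010.

[12] A. Nedić, A. Olshevsky, A. Ozdaglar, J. Tsitsiklis. On distributed averaging algorithms and quantization effects. *IEEE Trans. Automat. Control* 54, 2009.

[13] R. Oliveira, Y. Peres. Random walks on graphs: new bounds on hitting, meeting, coalescing and returning. ANALCO 2019.

[14] Y. Rabani, A. Sinclair, R. Wanka. Local divergence of Markov chains and the analysis of iterative load balancing schemes. FOCS 1998.

[15] T. Sauerwald, H. Sun. Tight bounds for randomized load balancing on arbitrary network topologies. FOCS 2012. arXiv:1201.2715.

# Appendix

## A Auxiliary Results

*Proof of Lemma 4.1.* After $t$ rounds, the value at a node $u$ is an average of the initial values on a set $W_u$ of at most $2^t$ nodes. Each node lies in at most $2^t$ of these sets. If $4^t<n$, then for any $u$ some $W_v$ is disjoint from $W_u$. The indicator vector of $W_u$ then still has discrepancy $1$ after $t$ rounds, so these rounds are not $K$-smoothing. ∎

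*Proof of Lemma 4.2.* For $\{x,y\}\in M_t$,
$$a_xX_x(t)+a_yX_y(t)=\frac{a_x+a_y}{2}\big(X_x(t-1)+X_y(t-1)\big)+\frac{a_x-a_y}{2}\big(X_x(t)-X_y(t)\big).$$
Given $X(t-1)$, the last bracket is either $0$ or a uniformly random sign, independently for different edges. Since $\cosh(\delta/2)\le e^{\delta^2/8}$, we obtain (1).

To get (2), iterate (1) back to time $0$. The energy losses telescope to at most $\|a\|^2$. The linear term becomes $\langle B(1)\cdots B(t)a,X(0)\rangle=\langle a,\xi(t)\rangle$. ∎

*Proof of Lemma 4.3.* Write $d_i=D_{t_i}(v^{i-1})$. The matrix $I-B(t_i)$ is an orthogonal projection, so
$$\sqrt{D_{t_i}(v^0)}\le\sqrt{d_i}+\|v^{i-1}-v^0\|\le\sum_{l=1}^m\sqrt{2d_l}\le\Big(2m\sum_{l=1}^m d_l\Big)^{1/2}.$$
Square this and sum over $i$. ∎

*Proof of Lemma 4.4.* By $\ln z\le z-1$,
$$H(x,y)\le\frac{(x-y)^2}{x+y}=(\sqrt x-\sqrt y)^2\,\frac{(\sqrt x+\sqrt y)^2}{x+y}\le2(\sqrt x-\sqrt y)^2 .\qquad∎$$

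## B The Continuous Process on the Lower Bound Graph

For a graph $\Gamma$ and a vector $v$ on its nodes with mean $\bar v$, let
$$\operatorname{Var}_\Gamma(v)=\sum_x(v_x-\bar v)^2,\qquad Q_\Gamma(v)=\frac12\sum_{\{x,y\}\in E(\Gamma)}(v_x-v_y)^2 .$$
We say that $\Gamma$ has *gap $g$* if $Q_\Gamma\ge g\operatorname{Var}_\Gamma$.

We use the existence of cubic expanders: there is $g_0\in(0,1]$ such that, for every sufficiently large even $N$, some $3$-regular graph on $N$ nodes has gap $g_0$. This follows from [4] and Cheeger's inequality.

### B.1 Three Estimates

**Lemma B.1.** *Let $\Gamma$ have gap $g$. Take a schedule of period $m$ which uses every edge in a phase with probability at least $p$. For a fixed initial vector, $t$ phases of the continuous process multiply $\operatorname{Var}_\Gamma$ by at most $\exp(-gpt/(8m^2))$, except with probability $e^{-pt/4}$.*

*Proof.* Let $v$ be the vector at the start of phase $j$. Let $Y_j\in[0,1]$ be the fraction of $Q_\Gamma(v)$ contributed by the edges used in that phase, with $Y_j=1$ if $Q_\Gamma(v)=0$. Its conditional mean is at least $p$. By Lemma 4.3, the variance drops during the phase by at least
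$$\frac{\mathcal E(v)}{2m^2}\ge\frac{gY_j}{2m^2}\operatorname{Var}_\Gamma(v).$$
Also $\mathbb E\,e^{-\sum_jY_j}\le e^{-pt/2}$. Hence $\sum_jY_j\ge pt/4$, except with probability $e^{-pt/4}$. ∎

A *chain* of length $r$ is a sequence of edges $f_1,\dots,f_r$, used in strictly increasing rounds, such that consecutive edges share a node. Edges may repeat. In particular, $r$ uses of one edge form a chain.

**Lemma B.2.** *Let the maximum degree be at most $4$, and let every edge be used in a phase with probability at most $\beta p$. Then $t$ phases contain a chain of length $mr'$ with probability at most $2n\,(e\,7^m\beta pt/r')^{r'}$.*

*Proof.* Such a chain meets at least $r'$ phases. Take its first edge in each of the first $r'$ of them. There are at most $2n$ choices for the first of these edges. Each later one is at most $m$ steps along the chain from its predecessor. An edge meets at most $7$ edges, including itself, so there are at most $7^m$ choices for it. Phases are independent, so a union bound gives at most $2n\binom{t}{r'}(7^m\beta p)^{r'}$. ∎

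**Lemma B.3.** *Suppose a sequence of matchings contains no chain of length $r$. Then the continuous process started from $e_x$ satisfies $v_y\le\exp(-\operatorname{dist}(x,y)^2/(2r))$ for all nodes $y$, at all times.*

*Proof.* It suffices to consider the final time, since the hypothesis passes to initial segments. The *level* of a use of an edge is the length of the longest chain ending with it. Of two uses which share a node, the later one has the higher level. Averaging steps on disjoint edges commute. Sorting by level therefore expresses the same product with fewer than $r$ matchings.

Let $W$ be the diagonal matrix with entries $e^{\eta\operatorname{dist}(x,y)}$, where $\eta\ge0$. For a matching matrix $B$, the block of $WBW^{-1}$ on an edge $\{y,y'\}$ has rank one. Its norm is
$$\frac{W_y^2+W_{y'}^2}{2W_yW_{y'}}\le\cosh\eta\le e^{\eta^2/2}.$$
Hence $v_y\le\exp(-\eta\operatorname{dist}(x,y)+r\eta^2/2)$. Choose $\eta=\operatorname{dist}(x,y)/r$. ∎

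### B.2 Proof of Proposition 6.1

*Construction.* Set
$$C_1=\frac{320m^2}{g_0},\qquad C_2=4e^2\,7^m\beta C_1,\qquad C_3=2mC_2,\qquad a=\frac1{128\,C_3}.$$
The assumption $\Lambda\ge1/a$ implies $K\le n^a$. Let $q$ be the least even integer which is at least $n^a$. Let $\Gamma$ be a cubic graph with gap $g_0$ on $n-q\ell\ge n/2$ nodes.

A ball of radius $(\ln n)/2$ in $\Gamma$ has at most $3n^{0.35}$ nodes. So we can greedily select $q$ nodes $u_1,\dots,u_q$ at pairwise distance at least $(\ln n)/2$. To obtain $G$, join each $u_j$ to a new pendant path with $\ell$ nodes. Let $P_j$ consist of $u_j$ and this path.

The graph $G$ has gap $g_0/(4\ell^2)$. To see this, let $\bar v$ be the mean of $v$ on $\Gamma$. For $y$ on the $j$-th path, Cauchy–Schwarz bounds $(v_y-\bar v)^2$ by $2(v_{u_j}-\bar v)^2$ plus $2\ell$ times the sum of the squared differences along $P_j$. Summing over all nodes gives
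$$\operatorname{Var}_G(v)\le(1+2\ell)\operatorname{Var}_\Gamma(v)+4\ell^2\big(Q_G(v)-Q_\Gamma(v)\big)\le\frac{4\ell^2}{g_0}Q_G(v).$$

*Three likely events.* Take a $\beta$-balanced schedule with parameter $p$. Put $t_*=\lceil C_1\ln n/p\rceil$, $r'=\lceil C_2\ln n\rceil$ and $r=mr'\le C_3\ln n$. Consider $2t_*$ phases, divided into two halves, and let $v^x$ be the continuous process started from $e_x$. With probability at least $1-1/n$, all of the following hold.

1. Throughout the second half, $v^x_y\le1/n+(K\ln n)^{-5}$ for all $x$ and $y$. This follows from Lemma B.1 on $G$, which gives $\operatorname{Var}_G(v^x)\le(K\ln n)^{-10}$ after the first half. The failure probability is at most $n^{-80}$ for each $x$.
2. A walk on $\Gamma$ which uses only the edges of $\Gamma$ in the second half ends within total variation distance $1/n$ of the uniform distribution on $\Gamma$, from every starting node. This follows from Lemma B.1 on $\Gamma$, which gives variance at most $n^{-40}$. The failure probability is at most $n^{-80}$ for each starting node.
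3. There is no chain of length $r$. By Lemma B.2, this fails with probability at most $2ne^{-r'}\le n^{-3}$.

*Mixing.* Fix matchings satisfying 1–3 and a starting node $x$. Let $b_j$ be the maximum of $v^x_y$ over all $y\in P_j$ and all times in the second half, including its start.

All but at most one of the sets $P_j$ are at distance at least $(\ln n)/4$ from $x$. For these sets, Lemma B.3 gives $b_j\le n^{-4a}$. For the remaining set we use event 1.

Call the walk from $x$ *bad* if it is outside $\Gamma$ at the start of the second half, or leaves $\Gamma$ during the second half. Every edge is used fewer than $r$ times. So the walk is bad with probability at most
$$(\ell+r)\sum_jb_j\le(\ell+r)\Big(\frac1n+\frac1{(K\ln n)^5}+2n^{-3a}\Big)\le\frac1{4K}$$
for large $n$, because $\ell+r=O(\ln n)$ and $K\le n^a$.

Unless it is bad, the walk can be coupled during the second half with the walk of event 2. Its final distribution is therefore within $1/(4K)+1/n\le1/(2K)$ of the uniform distribution on $\Gamma$. Hence any two columns of the product matrix are within total variation distance $1/K$.

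Reversing the order of the rounds transposes the product, and the reversed schedule is $\beta$-balanced with the same $p$. Apply the argument above to the reversed schedule. It shows that, with probability at least $1-1/n$, any two *rows* of the original product are within total variation distance $1/K$. Such a product is $K$-smoothing, so
$$\tau_{\rm cont}(K)\le2mt_* .$$

The first $A\,\tau_{\rm cont}(K)$ rounds therefore lie within $A$ blocks of $2t_*$ phases. By the bound for event 3, with probability at least $1-An^{-3}$ no block uses any edge $r$ times. Then every edge is used at most $Ar\le C_3A\ln n$ times. ∎
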